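\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of H\"older regularity of the IDS]{A short proof of H\"older regularity of the integrated density of states for quasi-periodic long-range operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

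\begin{abstract}
Ge, You and Zhao showed that a quasi-periodic long-range operator on $\ell^2(\Z^d)$ with a Diophantine frequency and a large trigonometric polynomial potential has a $(\frac1{2m_0}-\e)$-H\"older integrated density of states, where $2m_0$ bounds the size of the level sets of the potential. We give a short self-contained proof. It consists of a Weierstrass division, a KAM step around diagonal matrices and a dimension count, and it uses neither Lyapunov exponents nor Green's functions. The same proof gives the exponent $\frac1{2m_0}$ itself, for all non-constant analytic potentials and for hopping with sufficiently fast power-law decay.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the family of operators on $\ell^2(\Z^d)$ given by
\begin{equation}\label{op}
(L_\theta u)_n=\sum_{j\in\Z^d}\widehat V_j\,u_{n-j}+\lambda W(\theta+\langle n,\alpha\rangle)u_n,\qquad \theta\in\T=\R/\Z .
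\end{equation}
Here $W:\T\to\R$ and $V:\T^d\to\R$ have Fourier coefficients $\widehat W_j$ and $\widehat V_j$. The frequency $\alpha\in\R^d$ is Diophantine: we write $\alpha\in{\rm DC}_d(\kappa,\tau)$ if $\dist(\langle n,\alpha\rangle,\Z)>\kappa|n|^{-\tau}$ for all $n\in\Z^d\setminus\{0\}$.

\smallskip
\noindent{\bf Example 1.} For $V(x)=\sum_i2\cos2\pi x_i$, \eqref{op} is a Schr\"odinger operator on $\Z^d$. If also $d=1$ and $W(\theta)=2\cos2\pi\theta$, it is the almost Mathieu operator.

\noindent{\bf Example 2.} Exchanging the roles of $V$ and $W$ gives the Aubry dual family on $\ell^2(\Z)$,
\begin{equation}\label{dual}
(\widehat L_xu)_n=\sum_{j\in\Z}\widehat W_j\,u_{n-j}+\lambda^{-1}V(x+n\alpha)u_n,\qquad x\in\T^d .
\end{equation}
For $W(\theta)=2\cos2\pi\theta$ this is a Schr\"odinger operator with $d$ frequencies.

\smallskip
For either family, the density of states measure is the average over the phase of the spectral measure of $\delta_0$. Its distribution function $N$ is the integrated density of states (IDS).

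\subsection{Regularity of IDS}
For the almost Mathieu operator at large coupling, Bourgain \cite{B} obtained every H\"older exponent below $\frac12$. The exponent $\frac12$ for cosine $W$ is due to Hadj Amor \cite{A} and Avila--Jitomirskaya \cite{AJ}, and to Cai--Chavaudret--You--Zhou \cite{CCYZ} for finitely differentiable $V$. For Schr\"odinger operators on $\Z$ with positive Lyapunov exponent and $W$ of degree $m$, Goldstein and Schlag \cite{GS} obtained every exponent below $\frac1{2m}$, under a strong Diophantine condition. Han and Schlag \cite{HS1,HS2} replaced $m$ by Avila's acceleration.

Ge, You and Zhao \cite[Theorem 1.1]{GYZ} treated \eqref{op} and \eqref{dual} for all $d$, analytic $V$ and trigonometric polynomial $W$. If every level set of $W$ has at most $2m_0$ points, counted with multiplicity, they obtained the exponent $\frac1{2m_0}-\e$ for $\lambda\ge\lambda_0(\alpha,W,V,\e)$. Their proof follows the Lyapunov exponents of the dual cocycle through a KAM scheme and then applies the generalized Thouless formula. Two further approaches appeared in 2026. Both allow analytic $W$, and both lose an $\e$ in the exponent. Cao, Shi and Zhang \cite{CSZ} use a multi-scale analysis of Green's functions. Li, Wang, You and Zhou \cite{LWYZ} construct a center bundle for the dual dynamics and prove a Thouless formula for it.

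We give an elementary proof of the following statement.

\begin{Theorem}\label{main}
Let $\alpha\in{\rm DC}_d(\kappa,\tau)$. Let $W$ be real analytic, and suppose that for every $E\in\R$ the function $W-E$ has at most $2m_0$ zeros on $\T$, counted with multiplicity. Let $V$ be real analytic or, more generally, real with
\[
\sum_{n\in\Z^d}|\widehat V_n|(1+|n|)^r<\infty,\qquad r=200m_0\tau .
\]
Then there are $\lambda_0$ and $C$, depending only on $\alpha,W,V$, such that for $\lambda\ge\lambda_0$ the IDS of \eqref{op} and the IDS of \eqref{dual} satisfy
\[
|N(E)-N(E')|\le C|E-E'|^{\frac1{2m_0}}\qquad\text{for all }E,E'\in\R .
\]
\end{Theorem}

\begin{Remark}
Since $0\le N\le1$, this contains \cite[Theorem 1.1]{GYZ}, with both constants independent of $\e$. The removal of $\e$ is suggested, but not carried out, in \cite{GYZ}. We know of no earlier proof for $m_0\ge2$.
\end{Remark}

\begin{Remark}
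The proof is local in the energy. Near an energy $E_0$ at which $W-E_0$ has $k$ zeros it gives the exponent $\frac1k$; see \eqref{local}. We do not address the bounds in terms of the acceleration proved in \cite{HS1,LWYZ}.
\end{Remark}

\begin{Remark}
The exponent in Theorem \ref{main} cannot be raised in general: take $W=(2\cos2\pi\theta-2)^{m_0}$ and let $\lambda\to\infty$ in \eqref{dual}. Ye and You \cite{YY} showed that the exponent $\frac1{2m_0}$ is also attained at finite coupling, after the coefficients of this $W$ are changed by $O(\lambda^{-1})$.
\end{Remark}

\subsection{Almost diagonalization of quasi-periodic $GL(k,\C)$ cocycles}
Let $\|\cdot\|$ be the operator norm and $\|\cdot\|_\infty$ its supremum over $\T^d$. For a $k\times k$ matrix function $M$ and a continuous $B:\T^d\to GL(k,\C)$, put
\[
M^B(x)=B(x+\alpha)^{-1}M(x)B(x),\qquad \cond(B)=\|B\|_\infty\|B^{-1}\|_\infty .
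\]
Then $(M^{B})^{B'}=M^{BB'}$ and $\cond(BB')\le\cond(B)\cond(B')$. We write $|X|$ for the Hilbert--Schmidt norm of a matrix, and for a scalar or matrix function $F$ on $\T^d$ we set
\begin{equation}\label{norm}
|F|_h=\sum_{n\in\Z^d}|\widehat F(n)|\,(1+h|n|)^r,\qquad 0<h\le1 .
\end{equation}

\begin{Theorem}\label{diag}
Let $\alpha\in{\rm DC}_d(\kappa,\tau)$ and $r\ge100k\tau$. Let $M_0$ be a constant $k\times k$ matrix whose eigenvalues lie on the unit circle. There are $\epsilon_0,C>0$ with the following property. If $|M-M_0|_1\le\epsilon_0$, then for every $0<\eta\le1$ there are a continuous $B:\T^d\to GL(k,\C)$ and a constant diagonal matrix $D$ such that
\[
\|M^B-D\|_\infty\le2\eta,\qquad \cond(B)\le C\eta^{1-k}.
\]
\end{Theorem}

For a constant Jordan block, $B=\diag(1,\eta,\dots,\eta^{k-1})$ does this. The theorem says that the same bound holds for small quasi-periodic perturbations.

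\subsection{Outline of the proofs}
Suppose that $W-E_0$ has $k$ zeros and that $E$ is close to $E_0$. The argument has three parts.

\begin{enumerate}
\item \emph{Division} (Lemma \ref{division}). Multiplying the dual eigenvalue equation on the left by a bounded operator turns it into a recurrence of order $k$. This takes one Neumann series. The zeros of $W-E_0$ off $\T$ disappear, so no hyperbolic directions have to be split off or followed.
\item \emph{Almost diagonalization} (Section \ref{kam}). We treat the nilpotent part of the constant matrix as part of the perturbation, and shrink it after each step by a diagonal scaling. The homological equations are then scalar. No block diagonalization, implicit function theorem or pigeonhole choice of scales is needed.
\item \emph{Counting} (Section \ref{count}). A vector that solves the dual equation up to an error $\delta$ yields a solution of $v_{n+1}=Dv_n$ up to an error $C(\delta\eta^{1-k}+\eta)$. For $\eta=\delta^{1/k}$ this is $O(\eta)$, and a space of such solutions has dimension $O(\eta)$ per site. This bounds the IDS directly, without Lyapunov exponents, their continuity or a Thouless formula.
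\end{enumerate}

Several ideas are borrowed. The plan of combining duality with quantitative almost reducibility is that of \cite{GYZ}. Removing resonances by a rotation goes back to Moser--P\"oschel \cite{MP} and Eliasson \cite{E92,E01}. Rotating only after the non-resonant terms are gone follows Hou--You \cite{HY}, and Step 1 of Section \ref{kam} is a version of a lemma in \cite[Section 3]{GYZ}. Diagonal scaling of an almost triangular cocycle is how the exponent $\frac12$ is reached in \cite{AJ}. The quantity controlled in Lemma \ref{matrix} is Henrici's departure from normality \cite{H}, and the identity for normal matrices used there appears in Sun's work \cite{S}. Lemma \ref{division} is the Banach algebra proof of the Weierstrass preparation theorem \cite{GR}, run with non-commuting coefficients. The cocycle it produces takes the place of the center cocycles of \cite{GJ,LWYZ}.

No result of these works is assumed. We use only textbook facts, such as Schur triangularization and the equidistribution of $n\alpha$.

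\section{Preliminaries}

We write $e(t)=e^{2\pi it}$. The norms \eqref{norm} are submultiplicative, translation invariant and nondecreasing in $h$, and they dominate $\sup_x|F(x)|$. They do not increase when entries of the Fourier coefficients are decreased in modulus. Recall also that $\|X\|\le|X|$ and $|PXQ|\le\|P\|\,|X|\,\|Q\|$.

On scalar or vector valued sequences indexed by $\Z$, $S$ is the shift $(Su)_n=u_{n+1}$, and a function $F$ on $\T^d$ acts by $(Fu)_n=F(n\alpha)u_n$. Thus $SF=F(\cdot+\alpha)S$. Norms of sequences are $\ell^2$ norms.

\subsection{Aubry duality and finite volume}
We work with the single self-adjoint operator
\[
H=w(S)+\lambda^{-1}V,\qquad w(z)=\sum_{j\in\Z}\widehat W_jz^j,
\]
which is the transpose of $\widehat L_0$. Let $\chi_q$ be the projection onto $\ell^2(\{1,\dots,q\})$, and let $H_q=\chi_qH\chi_q$, acting on that space. Let $\nu$ be the density of states measure of \eqref{dual}. The following facts are standard; the Appendix recalls their proofs.

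\begin{Proposition}\label{standard}
{\rm(i)} The IDS of \eqref{op} is $E\mapsto\nu((-\infty,E/\lambda])$.

{\rm(ii)} For every open interval $J$, $\ \nu(J)\le\liminf_{q\to\infty}\frac1q\#\{\text{eigenvalues of }H_q\text{ in }J\}$, where eigenvalues are counted with multiplicity.
\end{Proposition}

\subsection{Reduction to a finite-range cocycle}

\begin{Lemma}[Division]\label{division}
Suppose that $W-E_0$ has exactly $k\ge1$ zeros on $\T$, counted with multiplicity. There are a $k\times k$ matrix $M_0$ with eigenvalues on the unit circle and a constant $C$ with the following property. If $\epsilon=|E-E_0|+\lambda^{-1}$ is small enough, there is a matrix function $M$ with $|M-M_0|_1\le C\epsilon$ such that
\begin{equation}\label{red}
\|(S-M)\vec u\|\le C\|(H-E)u\|\qquad\text{for all }u\in\ell^2(\Z),
\end{equation}
where $\vec u_n=(u_n,\dots,u_{n+k-1})^{\mathsf T}$.
\end{Lemma}

\begin{proof}
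Let $p$ be the monic polynomial of degree $k$ whose roots are the zeros of $w-E_0$ on the unit circle. Both $w$ and $g=p/(w-E_0)$ are holomorphic near the annulus $\rho^{-1}\le|z|\le\rho$ for some $\rho>1$. Let $\mathcal B$ be the space of series
\[
f=\sum_{j\in\Z}f_j(x)S^j\qquad\text{with}\qquad\|f\|_{\mathcal B}=\sum_j|f_j|_1\,\rho^{|j|}<\infty,
\]
multiplied by the rule $SF=F(\cdot+\alpha)S$. This is a Banach algebra containing $H$ and $g(S)$. It acts on $\ell^2(\Z)$, and $\|f\|\le\|f\|_{\mathcal B}$.

For $|\mu|=1$ write $z^j=\varphi_j(z)(z-\mu)+\mu^j$. The Laurent polynomial $\varphi_j$ has coefficients of modulus at most $1$, and its exponents lie between $0$ and $j$. Hence $\|\varphi_j(S)\|_{\mathcal B}\le\frac{\rho}{\rho-1}\rho^{|j|}$, and in
\[
f=\Big(\sum_jf_j\varphi_j(S)\Big)(S-\mu)+\sum_j\mu^jf_j
\]
the quotient and the remainder are bounded linear functions of $f$. Dividing in this way by the $k$ linear factors of $p$ in turn, we get bounded linear maps $\mathcal Q,\mathcal R:\mathcal B\to\mathcal B$ such that
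\[
f=\mathcal Q(f)\,p(S)+\mathcal R(f),\qquad \mathcal R(f)\text{ involves only }S^0,\dots,S^{k-1}.
\]

Now $g(S)(H-E)=p(S)+f$, where $f=g(S)(E_0-E+\lambda^{-1}V)$ has norm at most $C\epsilon$. For small $\epsilon$ the linear map $y\mapsto\mathcal Q(yf)$ has norm at most $\frac12$. So the equation $y+\mathcal Q(yf)=1$ has a solution with $\|y\|_{\mathcal B}\le2$, and
\begin{equation}\label{prep}
y\,g(S)(H-E)=\big(y+\mathcal Q(yf)\big)p(S)+\mathcal R(yf)=p(S)+\mathcal R(yf)=:S^k+\sum_{j=0}^{k-1}c_j(x)S^j .
\end{equation}
Let $M$ be the companion matrix with ones on the superdiagonal and last row $(-c_0,\dots,-c_{k-1})$, and let $M_0$ be the companion matrix of $p$. Then $|M-M_0|_1\le\|\mathcal R(yf)\|_{\mathcal B}\le C\epsilon$. The first $k-1$ components of $(S-M)\vec u$ vanish, and by \eqref{prep} the last one is $y\,g(S)(H-E)u$. This gives \eqref{red}.
\end{proof}

\subsection{Perturbation of triangular matrices}

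\begin{Definition}
A constant $k\times k$ matrix is \emph{$\eta$-triangular} if it is upper triangular and its off-diagonal part has Hilbert--Schmidt norm at most $\eta$.
\end{Definition}

For $0<\sigma\le1$, conjugation by $\Sigma_\sigma=\diag(1,\sigma,\dots,\sigma^{k-1})$ multiplies the $(i,j)$ entry by $\sigma^{j-i}$. So it turns an $\eta$-triangular matrix into a $\sigma\eta$-triangular one, and $\cond(\Sigma_\sigma)=\sigma^{1-k}$. The next lemma shows that this bound almost survives a perturbation.

\begin{Lemma}\label{matrix}
Let $T$ be $\eta$-triangular, $0<s\le1$ and $|A-T|\le s\eta$. Then there is $P\in GL(k,\C)$ such that $P^{-1}AP$ is $s\eta$-triangular and
\[
\cond(P)\le\big(1+Cs^{1/(2k^2)}\big)s^{1-k},
\]
where $C$ depends only on $k$.
\end{Lemma}

\begin{proof}
By homogeneity we may take $\eta=1$. Let $U=Q^*AQ$ be a Schur form of $A$, with $Q$ unitary and $U$ upper triangular. The eigenvalues $z_i=U_{ii}$ may be placed in any order. If $D$ is the diagonal part of $T$, then $G=Q^*DQ$ is normal and $|G-U|=|D-A|\le2$. The $i$-th row and the $i$-th column of a normal matrix have the same length. Summing the squared lengths over $i\le l$ gives, for each $l$,
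\[
\sum_{i\le l<j}|G_{ij}|^2=\sum_{i\le l<j}|G_{ji}|^2\le|G-U|^2\le4 .
\]
Hence $|U_{ij}|\le4$ for all $i<j$. Put $\omega=s^{1/(2k)}$.

\smallskip\noindent
\emph{Case I: all eigenvalues of $A$ are within $\omega$ of each other.} Then $U-z_1I$ is within $C\omega$ of a strictly upper triangular matrix of norm at most $C$. So $\|A-z_1I\|\le C$ and $\|(A-z_1I)^k\|\le C\omega$. Since $|A-T|\le s\le\omega$, also $\|(T-z_1I)^k\|\le C\omega$. The diagonal entries of this matrix are $(T_{ii}-z_1)^k$, so $|T_{ii}-z_1|\le C\omega^{1/k}$. It follows that
\[
|U-z_1I|=|A-z_1I|\le|T-z_1I|+s\le1+C\omega^{1/k}.
\]
Thus $U$ is $(1+C\omega^{1/k})$-triangular. Take $P=Q\Sigma_\sigma$ with $\sigma=s/(1+C\omega^{1/k})$.

\smallskip\noindent
\emph{Case II: two eigenvalues are more than $\omega$ apart.} Order the eigenvalues so that $|z_1-z_2|>\omega$. Let $P_1$ be the identity matrix with its $(1,2)$ entry replaced by $t=U_{12}/(z_2-z_1)$. Then $|t|\le4/\omega$ and $\cond(P_1)\le C\omega^{-2}$. The matrix $P_1^{-1}UP_1$ differs from $U$ only in its first row: the $(1,2)$ entry becomes $0$, and the $(1,j)$ entry becomes $U_{1j}-tU_{2j}$ for $j>2$. So it is $C_1\omega^{-1}$-triangular for some $C_1=C_1(k)\ge1$. Because the $(1,2)$ entry vanishes, conjugation by
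\[
P_2=\diag(1,1,\sigma,\dots,\sigma^{k-2}),\qquad\sigma=s\omega/C_1,
\]
makes it $s$-triangular. For $P=QP_1P_2$ we get $\cond(P)\le C\omega^{-k}s^{2-k}=Cs^{1/2}s^{1-k}$, which is better than required.
\end{proof}

\section{Quantitative almost reducibility for $GL(k,\C)$ cocycles}\label{kam}

In this section $\alpha\in{\rm DC}_d(\kappa,\tau)$, $r\ge100k\tau$ and $a=\frac1{10k}$.

\begin{Definition}
A $k\times k$ matrix function $M$ is \emph{$\eta$-good} if there is an $\eta$-triangular matrix $T$ with
\[
|M-T|_h\le\eta^{1+a}\quad\text{for }h=\eta^{1/(10\tau)},\qquad\text{and}\qquad\min_i|T_{ii}|\ge\tfrac12+4\eta .
\]
\end{Definition}

\begin{Proposition}[KAM step]\label{step}
There are $\eta_*,c>0$, depending only on $k,\kappa,\tau,r$, with the following property. Let $0<\eta\le\eta_*$ and $\eta_+=\eta^{1+a}$. If $M$ is $\eta$-good, then there is a continuous $B:\T^d\to GL(k,\C)$ such that $M^B$ is $\eta_+$-good and
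\[
\cond(B)\le(1+\eta^c)\,(\eta/\eta_+)^{k-1}.
\]
\end{Proposition}

\begin{proof}
Throughout, $C$ depends only on $k,\kappa,\tau,r$, and $\eta$ is small in terms of these. Let $T$ and $h$ be as in the definition, and put $h_+=\eta_+^{1/(10\tau)}$ and $K=1/h_+$. Write
\[
M=D+X,\qquad |X|_h\le2\eta,
\]
where $D=\diag(\mu_1,\dots,\mu_k)$ is the diagonal part of $T$.

\medskip\noindent
{\bf Step 1: The resonances.} Call a triple $(i,j,n)$ \emph{resonant} if
\[
|n|\le K\qquad\text{and}\qquad|\mu_i-e(\langle n,\alpha\rangle)\mu_j|<\eta^{1/4}.
\]
We claim that there are $n_1,\dots,n_k\in\Z^d$ with $|n_i|\le kK$ such that
\begin{equation}\label{res}
n=n_i-n_j\qquad\text{for every resonant }(i,j,n).
\end{equation}
If $(i,j,n)$ is resonant, so is $(j,i,-n)$; in that case join $i$ and $j$ by an edge. In each connected component fix a vertex $o$. For $i$ in that component, let $n_i$ be the sum of the vectors $n$ along a path of fewer than $k$ edges from $i$ to $o$. Then
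\[
|n_i|\le(k-1)K,\qquad|\mu_i-e(\langle n_i,\alpha\rangle)\mu_o|\le(k-1)\eta^{1/4}.
\]
Let $(i,j,n)$ be resonant and $m=n-n_i+n_j$. By the triangle inequality, $|m|\le2kK$ and
\[
|\mu_o|\,|e(\langle m,\alpha\rangle)-1|\le2k\eta^{1/4}.
\]
If $m\ne0$, the Diophantine condition and $|\mu_o|\ge\frac12$ bound the left side from below by $2\kappa(2kK)^{-\tau}\ge\eta^{1/5}/C$. This is impossible for small $\eta$, which proves \eqref{res}.

\medskip\noindent
{\bf Step 2: Removing the non-resonant terms.} Split the terms $\widehat X_{ij}(n)e(\langle n,x\rangle)$ of $X$ into three groups, $X=X^{\rm re}+X^{\rm nre}+X^{\rm tail}$. The first consists of the terms with $n=n_i-n_j$, the second of the other terms with $|n|\le K$, and the third of the rest. Each group has $|\cdot|_h$-norm at most $2\eta$.

For $|n|>K$ we have $1+h_+|n|\le2h_+|n|\le(2h_+/h)(1+h|n|)$. Since $(h_+/h)^r=\eta^{ar/(10\tau)}\le\eta$, this gives $|X^{\rm tail}|_{h_+}\le C\eta^2$.

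By \eqref{res}, no term of $X^{\rm nre}$ is resonant. Dividing each of its terms by $e(\langle n,\alpha\rangle)\mu_j-\mu_i$, we obtain $Y$ with
\[
Y(\cdot+\alpha)D-DY=X^{\rm nre},\qquad|Y|_h\le2\eta^{3/4}.
\]
Multiplying out gives
\[
M(I+Y)-\big(I+Y(\cdot+\alpha)\big)(D+X^{\rm re})=X^{\rm tail}+XY-Y(\cdot+\alpha)X^{\rm re}.
\]
A Neumann series bounds $|(I+Y)^{-1}|_{h_+}$ by $C$. Therefore
\begin{equation}\label{err}
\big|M^{I+Y}-(D+X^{\rm re})\big|_{h_+}\le C\eta^{7/4}.
\end{equation}

\medskip\noindent
{\bf Step 3: Making the resonant terms constant.} Let $R(x)=\diag\big(e(\langle n_1,x\rangle),\dots,e(\langle n_k,x\rangle)\big)$. This matrix is unitary, and $|R^{\pm1}|_{h_+}\le k(1+k)^r$ because $h_+|n_i|\le k$. By the definition of $X^{\rm re}$, the matrix $A=(D+X^{\rm re})^R$ is constant, with entries
\[
A_{ij}=e(-\langle n_i,\alpha\rangle)\widehat M_{ij}(n_i-n_j).
\]
In other words, $A$ is the mean of $M^R$ over $\T^d$. From \eqref{err} we get
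\begin{equation}\label{err2}
\big|M^{(I+Y)R}-A\big|_{h_+}\le C\eta^{7/4}.
\end{equation}
Let $T'$ be the mean of $T^R$. Its $(i,j)$ entry is $e(-\langle n_i,\alpha\rangle)T_{ij}$ if $n_i=n_j$, and $0$ otherwise. So $T'$ is $\eta$-triangular. As $R$ is unitary,
\[
|A-T'|\le\sup_x|M(x)-T|\le\eta^{1+a}.
\]
For the same reason, $\|Av\|\ge(\min_i|\mu_i|-2\eta)\|v\|$ for all $v\in\C^k$. So the eigenvalues of $A$ have modulus at least $\frac12+2\eta\ge\frac12+4\eta_+$.

\medskip\noindent
{\bf Step 4: Rescaling.} Apply Lemma \ref{matrix} to $A$ and $T'$ with $s=\eta^a=\eta_+/\eta$. We get $P$ such that $T_+=P^{-1}AP$ is $\eta_+$-triangular, and $\cond(P)\le Cs^{-k}=C\eta^{-1/10}$. Put $B=(I+Y)RP$. By \eqref{err2}, and since $(1+a)^2<\frac32$,
\[
|M^B-T_+|_{h_+}\le C\eta^{7/4-1/10}\le\eta^{3/2}\le\eta_+^{1+a}.
\]
The diagonal entries of $T_+$ are the eigenvalues of $A$, so $M^B$ is $\eta_+$-good. Finally $\cond(R)=1$, and hence
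\[
\cond(B)\le\big(1+C\eta^{3/4}\big)\big(1+C\eta^{a/(2k^2)}\big)s^{1-k}\le(1+\eta^c)s^{1-k},\qquad c=\frac a{4k^2}.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{diag}}
Decrease $\eta_*$ so that $\eta_*^a\le\frac12$; then also $\eta_*\le\frac18$. By Schur triangularization and a scaling $\Sigma_\sigma$, there is a constant $P_0$ such that $P_0^{-1}M_0P_0$ is $\eta_*^2$-triangular. Its diagonal entries have modulus $1$. Put $\epsilon_0=\eta_*^2/\cond(P_0)$. Then $|M^{P_0}-P_0^{-1}M_0P_0|_1\le\eta_*^2$, so $M^{P_0}$ is $\eta_0$-good for every $\eta_0\in[\eta_*^{1+a},\eta_*]$.

An $\eta$-good function is uniformly within $2\eta$ of a constant diagonal matrix. So $B=P_0$ works for $\eta\ge\eta_*$. For $\eta<\eta_*$, choose $\eta_0\in[\eta_*^{1+a},\eta_*]$ so that the sequence $\eta_{j+1}=\eta_j^{1+a}$ passes through $\eta$, say $\eta_l=\eta$. Applying Proposition \ref{step} $l$ times, we get $B$ such that $M^B$ is $\eta$-good and
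\[
\cond(B)\le\cond(P_0)\prod_{j<l}(1+\eta_j^c)\Big(\frac{\eta_j}{\eta_{j+1}}\Big)^{k-1}\le C\eta^{1-k}.
\]
The last inequality holds because $\eta_j\le2^{-j}$. \qed

\subsection{Proof of Theorem \ref{main}}\label{count}
Fix $E_0\in W(\T)$, and let $k$ be the number of zeros of $W-E_0$, so that $1\le k\le2m_0$. We first show that there are $\epsilon_1,C>0$, depending only on $E_0,\alpha,W,V$, such that
\begin{equation}\label{local}
\nu\big((E-\delta,E+\delta)\big)\le C\delta^{1/k}\qquad\text{if }|E-E_0|<\epsilon_1,\quad\lambda>\epsilon_1^{-1},\quad0<\delta\le1 .
\end{equation}
Take $\epsilon_1$ so small that Lemma \ref{division} applies and its matrix function $M$ satisfies the hypothesis of Theorem \ref{diag}. Let $B$ and $D$ be given by that theorem for $\eta=\delta^{1/k}$.

\medskip\noindent
{\bf Step 1: Approximate eigenvectors.} Fix an integer $b\ge k$ with $\sum_{|j|>b}|\widehat W_j|\le\delta$, and let $q>2b$. Consider the spectral subspace of $H_q$ for $(E-\delta,E+\delta)$, and let $d_q$ be its dimension. Let $\mathcal E$ consist of its elements that are supported in $[b+1,q-b]$. Then $\dim\mathcal E\ge d_q-2b$. For $u\in\mathcal E$, the choice of $b$ gives
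\begin{equation}\label{approx}
\|(H-E)u\|\le\|(H_q-E)u\|+\|(1-\chi_q)Hu\|\le2\delta\|u\|.
\end{equation}

\medskip\noindent
{\bf Step 2: Passing to constant coefficients.} For $u\in\mathcal E$ put $v=B^{-1}\vec u$. The map $u\mapsto v$ is linear and injective, and $\|u\|\le\|\vec u\|\le\|B\|_\infty\|v\|$. We have
\[
(S-D)v=B(\cdot+\alpha)^{-1}(S-M)\vec u+(M^B-D)v .
\]
By \eqref{red}, \eqref{approx} and $\delta=\eta^k$,
\begin{equation}\label{const}
\|(S-D)v\|\le\big(C\delta\cond(B)+2\eta\big)\|v\|\le t\|v\|,\qquad t=C'\eta,
\end{equation}
where $C'$ does not depend on $E,\lambda,\delta,q$.

\medskip\noindent
{\bf Step 3: Counting.} Since $b\ge k$, the sequence $v$ is supported in $[2,q]$. So \eqref{const} still holds if we regard $v$ as an element of $\ell^2(\Z/q\Z,\C^k)$ and $S$ as the cyclic shift. On that space $S-D$ is normal, with eigenvalues $e(j/q)-D_{ii}$, where $1\le j\le q$ and $1\le i\le k$. A disc of radius $t$ contains at most $tq+1$ of the points $e(j/q)$. So at most $k(tq+1)$ eigenvalues have modulus at most $t$. By \eqref{const}, the image of $\mathcal E$ meets the span of the remaining eigenvectors only in $0$. Therefore
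\[
d_q-2b\le\dim\mathcal E\le k(tq+1).
\]
Divide by $q$ and let $q\to\infty$. Proposition \ref{standard}(ii) gives $\nu((E-\delta,E+\delta))\le kt$, which is \eqref{local}.

\medskip\noindent
{\bf Step 4: All energies.} Finitely many of the intervals $|E-E_0|<\epsilon_1(E_0)$ cover the compact set $W(\T)$. The support of $\nu$ lies within $\lambda^{-1}\sup|V|$ of $W(\T)$, so these intervals also cover it when $\lambda$ is large. Hence there are $\lambda_0\ge1$ and $C\ge1$, depending only on $\alpha,W,V$, such that
\[
\nu\big((E-\delta,E+\delta)\big)\le C\delta^{\frac1{2m_0}}\qquad\text{for }\lambda\ge\lambda_0,\quad E\in\operatorname{supp}\nu,\quad\delta>0 .
\]
For $\delta>1$ this holds because $\nu$ is a probability measure. An interval of length $\delta/2$ either has measure zero or contains a point $E$ of $\operatorname{supp}\nu$, and in the latter case it lies in $(E-\delta,E+\delta)$. This proves the theorem for \eqref{dual}. Since $\lambda\ge1$, Proposition \ref{standard}(i) gives it for \eqref{op}. \qed

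\section{Appendix}

\begin{proof}[Proof of Proposition \ref{standard}]
All measures below are supported in a common compact set, so it is enough to compare moments. Transposing an operator does not change the diagonal entries of its powers.

(i) Both $\lambda^{-1}L_\theta$ and the transpose of $\widehat L_x$ have the form
\[
\sum_{j\in\Z}\widehat W_jU^j+\lambda^{-1}\sum_{m\in\Z^d}\widehat V_mZ_m,\qquad UZ_m=e(\langle m,\alpha\rangle)Z_mU,\quad Z_mZ_{m'}=Z_{m+m'},
\]
with $U$ and $Z_m$ unitary. In the first case $U$ is multiplication by $e(\theta+\langle n,\alpha\rangle)$ and $(Z_mu)_n=u_{n-m}$. In the second, $U=S$ and $Z_m$ is multiplication by $e(\langle m,x+n\alpha\rangle)$. So the $l$-th powers of the two operators have the same absolutely convergent expansion in the monomials $Z_mU^j$. In both cases the phase average of $\langle\delta_0,Z_mU^j\delta_0\rangle$ is $1$ if $(m,j)=(0,0)$, and $0$ otherwise. Hence $\nu$ is also the density of states measure of $\lambda^{-1}L_\theta$.

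(ii) The trace norm of $(1-\chi_q)H\chi_q$ is at most $\sum_j|j|\,|\widehat W_j|$. We have
\[
\chi_qH^l\chi_q=\chi_qH^{l-1}\chi_qH_q+\chi_qH^{l-1}(1-\chi_q)H\chi_q .
\]
By induction on $l$, the trace norm of $\chi_qH^l\chi_q-H_q^l$ is bounded uniformly in $q$. Therefore
\[
\frac1q\tr H_q^l=\frac1q\sum_{n=1}^q\langle\delta_0,\widehat L_{n\alpha}^{\,l}\delta_0\rangle+O(q^{-1})\longrightarrow\int_{\T^d}\langle\delta_0,\widehat L_x^{\,l}\delta_0\rangle\,dx=\int E^l\,d\nu(E),
\]
because the integrand is continuous in $x$ and $n\alpha$ is equidistributed. So the normalized eigenvalue counting measures of $H_q$ converge weakly to $\nu$, which gives the inequality for open $J$.
\end{proof}

\end{document}
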